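\documentclass[10pt,leqno]{amsart}
\usepackage[colorlinks=true]{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[indentafter]{titlesec}
\titleformat{name=\section}[runin]{}{\thetitle.}{0.5em}{\bfseries}[.]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A Short Proof of the Criteria for Relaxation Oscillations]
{A Short Proof of the Criteria for Relaxation Oscillations\\
in Predator-Prey Systems with Small Death Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Gause-type predator-prey systems in which the predator dies at a small rate $\epsilon>0$. T.-H.~Hsu showed that two characteristic functions govern the existence, stability and period of their relaxation oscillations. We prove this theorem with an integrating factor and one application of Gronwall's inequality. No entry-exit theorem, invariant manifold or trapping region is used. The proof also reduces the error in the period from $o(1/\epsilon)$ to $O(1)$, and it corrects one point in the original statement: the periodic orbit is $O(\epsilon)$-close to the limiting loop away from the two corners of the loop, but its Hausdorff distance from the loop has exact order $\epsilon\log(1/\epsilon)$.
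\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

Let $x(t)$ and $y(t)$ be the densities of a prey and its predator. We consider the Gause-type model
\begin{equation}\label{full}
  \dot x=p(x)\big(F(x)-y\big),\qquad \dot y=y\big(cp(x)-\epsilon\big),
\end{equation}
where $F(x)=rx(1-x/K)/p(x)$. The constants $r$, $K$ and $c$ are positive, and the death rate $\epsilon>0$ is small. The functional response $p$ is of class $C^2$, with
\begin{equation}\label{cond_p}
  p(0)=0,\qquad p'(0)>0,\qquad p(x)>0\quad\text{for }x>0.
\end{equation}
Thus $F$ is $C^1$ on $[0,K]$ and positive on $[0,K)$, and $p(x)/x$ lies between two positive constants on $(0,K]$. We write $\bar y=F(0)$ and call the curve $y=F(x)$ the prey-isocline.

For the Holling type II response, Hsu and Shi \cite{HsuShi} showed that the limit cycle of \eqref{full} is a relaxation oscillation with period of order $1/\epsilon$, and Huzak \cite{Huzak} studied the cyclicity of the limit periodic sets. General responses were treated by T.-H.~Hsu \cite{Hsu}, whose criteria are the subject of this paper. They are phrased in terms of the limiting system
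\begin{equation}\label{fast}
  \dot x=p(x)\big(F(x)-y\big),\qquad \dot y=cp(x)y.
\end{equation}
For $\xi\in(0,K)$, the trajectory $\gamma(\xi)$ of \eqref{fast} through $(\xi,F(\xi))$ is a graph $x=X(y,\xi)$, where
\begin{equation}\label{def_X}
  cy\,X_y=F(X)-y,\qquad X(F(\xi),\xi)=\xi.
\end{equation}
It runs from an equilibrium $(0,y_\alpha(\xi))$ to an equilibrium $(0,y_\omega(\xi))$, with $y_\alpha<\bar y<y_\omega$ (see Lemma~\ref{lem_fast}). The segment $\sigma(\xi)$ of the $y$-axis between these points closes it into a loop $\Gamma(\xi)=\gamma(\xi)\cup\sigma(\xi)$. We call the two points the \emph{corners} of the loop. The characteristic functions are
\begin{equation}\label{def_chi}
  \chi(\xi)=\int_{y_\alpha(\xi)}^{y_\omega(\xi)}\frac{y-\bar y}{y}\,dy,
  \qquad
  \lambda(\xi)=\int_{y_\alpha(\xi)}^{y_\omega(\xi)}\frac{F'(X(y,\xi))}{y}\,dy.
\end{equation}
The roots of $\chi$ select the loops that can carry periodic orbits, and $\lambda$ decides their stability.

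The proof in \cite{Hsu} lifts the flow to four dimensions and applies the Exchange Lemma to obtain an entry-exit map that is differentiable up to $\epsilon=0$ (compare De~Maesschalck and Schecter \cite{DS}). It then uses a modified Floquet theory and trapping regions. Hsu and Wolkowicz \cite{HW} carried this method to a wider class of planar systems. Ai and Sadhu \cite{AS} gave an elementary proof of the entry-exit theorem by means of asymptotic formulas for solutions. Ai and Yi \cite{AY} generalized the criteria using an asymptotic formula near the axis and a thin invariant annulus. Huang, Huzak and Yao \cite{HHY} found a simpler treatment, valid also for piecewise smooth responses, which combines geometric singular perturbation theory and the entry-exit function with difference maps and divergence integrals.

Each of these approaches rests on a separate analysis of the passage along the $y$-axis. Here we follow a whole revolution with a single estimate. The function
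\begin{equation}\label{def_Y}
  Y(t)=e^{\epsilon t}y(t)\qquad\text{satisfies}\qquad \dot Y=cp(x)Y,
\end{equation}
so $(x,Y)$ solves \eqref{fast} up to the term $p(x)(Y-y)$ in the first equation. This term is $O(\epsilon|t|e^{-\kappa|t|})$ for some $\kappa>0$, and hence its integral is $O(\epsilon)$. It follows that $(x,Y)$ stays $O(\epsilon)$-close to $\gamma(\xi)$ during the entire revolution, slow part included. The closing condition, the period and the multiplier are then found by integration.

Several ingredients are borrowed. We use a difference map and a divergence integral, as in \cite{HHY}, and we simplify the divergence as in \cite{Hsu}. Integrating the logarithmic derivative of the small variable is the usual way to derive an entry-exit relation. Beldiman and Halanay \cite{BH} combine it with Gronwall's inequality to get $O(\epsilon)$ errors when the fast flow leaves the slow variables fixed, which is not the case in \eqref{fast}. That $\chi'$ and $\lambda$ have the same sign at a root of $\chi$ was remarked in \cite{HW}. Our contribution is the comparison based on \eqref{def_Y} and the sharp estimates that it gives.

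Section~\ref{sec_criteria} states the criteria, Section~\ref{sec_proof} proves them, and Section~\ref{sec_discussion} comments on the scope of the argument.

\section{The Criteria}
\label{sec_criteria}

The following is \cite[Theorem 2.1]{Hsu}, with the changes described in Remark~\ref{rmk_compare}.

\begin{theorem}\label{thm_main}
Let $x_0\in(0,K)$.

Suppose that $\chi(x_0)=0$ and $\lambda(x_0)\ne0$. Then $(x_0,F(x_0))$ has a neighborhood that meets exactly one periodic orbit $\ell_\epsilon$ of \eqref{full} for every sufficiently small $\epsilon>0$. This orbit has the following properties as $\epsilon\to0$.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item Its minimal period is
\[
  T_\epsilon=\frac1\epsilon\log\frac{y_\omega(x_0)}{y_\alpha(x_0)}+O(1).
\]
\item Its nontrivial Floquet multiplier tends to $e^{\lambda(x_0)/c}$. In particular, $\ell_\epsilon$ is locally orbitally asymptotically stable when $\lambda(x_0)<0$ and orbitally unstable when $\lambda(x_0)>0$.
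\item Outside any fixed neighborhood of the two corners, $\ell_\epsilon$ lies within $O(\epsilon)$ of $\Gamma(x_0)$. The Hausdorff distance between $\ell_\epsilon$ and $\Gamma(x_0)$ is $O(\epsilon\log(1/\epsilon))$.
\item Some point of $\ell_\epsilon$ is at distance at least $C^{-1}\epsilon\log(1/\epsilon)$ from $\Gamma(x_0)$, where $C>0$ is independent of $\epsilon$.
\end{enumerate}

Suppose instead that $\chi(x_0)\ne0$. Then every point $z_1\in\gamma(x_0)$ has a neighborhood that meets no periodic orbit of \eqref{full} for all sufficiently small $\epsilon>0$.
\end{theorem}

\begin{remark}\label{rmk_compare}
In \cite{Hsu} the error in (i) is $o(1/\epsilon)$, and all of $\ell_\epsilon$ is said to lie in an $O(\epsilon)$-neighborhood of $\Gamma(x_0)$. By (iv), the latter assertion is false if it is taken to include the corners. Part (iii) is its correct form, and the rate given there is sharp. All other assertions of Hsu's theorem are contained in Theorem~\ref{thm_main} under the original hypotheses.
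\end{remark}

\section{Proof of the Criteria}
\label{sec_proof}

Besides Gronwall's inequality and differentiable dependence on initial data and parameters, we use two textbook facts about $C^1$ planar vector fields \cite{Teschl}.
\begin{enumerate}[label=(F\arabic*)]
\item A periodic orbit meets a transversal arc in at most one point.
\item The derivative $\mu$ of the return map at a periodic orbit is the exponential of the integral of the divergence over one period. The orbit is orbitally asymptotically stable if $\mu<1$ and unstable if $\mu>1$.
\end{enumerate}

We first describe the limiting system, then estimate one revolution of \eqref{full}, and finally deduce the theorem. We write $y_-=y_\alpha$ and $y_+=y_\omega$. To continue $X$ past its zeros, we set $F(x)=\bar y+F'(0)x$ for $x<0$. Then $F$ is $C^1$ and Lipschitz on $(-\infty,K]$.

\begin{lemma}\label{lem_fast}
The solution $X(y,\xi)$ of \eqref{def_X} is defined and $C^1$ on $(0,\infty)\times(0,K)$, and $X_y$ has the sign of $F(\xi)-y$. The function $X(\cdot,\xi)$ has exactly two zeros,
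\[
  y_-(\xi)<\min\{\bar y,F(\xi)\}\qquad\text{and}\qquad y_+(\xi)>\max\{\bar y,F(\xi)\}.
\]
They are $C^1$ functions of $\xi$, and $\chi'(\xi)$ has the sign of $\lambda(\xi)$.
\end{lemma}

\begin{proof}
The function $y\mapsto F(X)-y$ has derivative $-1$ wherever it vanishes, so it vanishes only at $y=F(\xi)$. This gives the sign of $X_y$ and the bound $X\le\xi$. Since $F$ is Lipschitz, $X$ exists for all $y>0$. While $0\le X\le\xi$, the value $F(X)$ stays between two positive constants. Thus $X_y\le-1/(2c)$ for large $y$, and $yX_y$ has a positive lower bound for small $y$. Hence $X$ vanishes exactly once on each side of $F(\xi)$. At these zeros $cyX_y=\bar y-y$, so $y_-<\bar y<y_+$. The zeros are simple, and therefore $C^1$ in $\xi$.

The variational equation of \eqref{def_X} and the identity $X(y_\pm(\xi),\xi)=0$ give
\[
  X_\xi(y,\xi)=\exp\Big(\frac1c\int_{F(\xi)}^{y}\frac{F'(X(s,\xi))}{s}\,ds\Big),
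  \qquad
  \frac{y_\pm-\bar y}{y_\pm}\,y_\pm'=cX_\xi(y_\pm,\xi).
\]
Differentiating $\chi$ in \eqref{def_chi}, we obtain
\begin{equation}\label{chi_prime}
  \chi'(\xi)=cX_\xi(y_-,\xi)\big(e^{\lambda(\xi)/c}-1\big),
\end{equation}
which has the sign of $\lambda(\xi)$.
\end{proof}

On the prey-isocline the vector field of \eqref{full} is vertical, so it is transversal to the isocline wherever $cp(x)\ne\epsilon$. For small $\epsilon$ this holds over any fixed compact subset of $(0,K)$, and also on the arc
\[
  \Sigma_\epsilon=\{(x,F(x)):0<x<\epsilon^2\}.
\]

\begin{proposition}\label{prop_turn}
Let $x_0\in(0,K)$. There are $\kappa>0$ and a compact interval $J\subset(0,K)$, with $x_0$ in its interior, such that the following holds for $\xi\in J$ and small $\epsilon>0$. The solution of \eqref{full} with $(x(0),y(0))=(\xi,F(\xi))$ reaches $\Sigma_\epsilon$ in both time directions, first at times $t_-<0<t_+$ that are $C^1$ in $\xi$. For $t\in[t_-,t_+]$, with $Y=e^{\epsilon t}y$ and with $\pm$ the sign of $t$,
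\begin{alignat}{2}
  x&=X(Y,\xi)+O(\epsilon),&\qquad y&=Y+O(\epsilon|t|),\label{est_fast}\\
  x&=O(e^{-\kappa|t|}),&\qquad Y&=y_\pm(\xi)+O(\epsilon+e^{-\kappa|t|}).\label{est_slow}
\end{alignat}
Moreover,
\begin{gather}
  \epsilon t_\pm=\log\big(y_\pm(\xi)/\bar y\big)+O(\epsilon),\label{est_time}\\
  D(\xi,\epsilon):=\epsilon\int_{x(t_+)}^{x(t_-)}\frac{dx}{p(x)}=\chi(\xi)+O(\epsilon).\label{est_D}
\end{gather}
All estimates are uniform in $\xi$ and $t$.
\end{proposition}

\begin{proof}
Throughout, $C$ denotes positive constants independent of $\xi$, $t$ and $\epsilon$.

\smallskip\noindent\emph{Step 1: decay of $x$.}
Choose $b$, $\tau>0$ and $\delta\in(0,K)$ with
\[
  \max\{\bar y,F(x_0)\}<b<be^{\tau}<y_+(x_0),\qquad F<b\ \text{ on }[0,\delta].
\]
For $(\xi,\epsilon)=(x_0,0)$ the solution tends to $(0,y_+(x_0))$. So there is a fixed $t_1>0$ with $x(t_1)<\delta$ and $y(t_1)>be^\tau$. By continuous dependence, these inequalities persist for $\xi$ in a small interval $J$ and for small $\epsilon$, and $x$ stays in a fixed compact subset of $(0,K)$ on $[0,t_1]$. We also take $J$ so small that $F(\xi)<b<y_+(\xi)$ on $J$.

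Let $t_+\le\infty$ be the first time after $t_1$ at which $y=F(x)$. Then $x$ decreases on $[t_1,t_+)$. Since $\dot y\ge-\epsilon y$, we have $y>b$ from time $t_1$ to time $t_2=t_1+\tau/\epsilon$. Hence $t_+>t_2$, and
\[
  \dot x\le-\big(b-\max_{[0,\delta]}F\big)\,p(x)\le-\kappa_1x\qquad\text{on }[t_1,t_2]
\]
for a constant $\kappa_1>0$. In particular $\int_0^{t_2}p(x)\,dt\le C$, so $y(t_2)\le C$. On $[t_2,t_+)$ we have $x\le\delta e^{-\kappa_1\tau/\epsilon}<\epsilon^2$, and so $\dot y\le-\epsilon y/2$. As $y>\min_{[0,\delta]}F>0$ on this interval, it follows that $t_+\le C/\epsilon$.

In backward time, choose instead
\[
  y_-(x_0)<be^{-\tau}<b<\min\{\bar y,F(x_0)\},\qquad F>b\ \text{ on }[0,\delta].
\]
The same argument applies with the inequalities for $y$ reversed. From time $-t_1$ back to time $-t_2$ we have $y<b$, so $x$ decays exponentially and $y(-t_2)\ge1/C$. Beyond $-t_2$, the backward growth rate of $y$ is at least $\epsilon/2$, so the solution reaches the isocline at a time $t_-\ge-C/\epsilon$.

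Thus $t_\pm$ are the first hitting times of $\Sigma_\epsilon$, and they are $C^1$ in $\xi$ by transversality. We have also shown that, for a sufficiently small constant $\kappa>0$,
\begin{equation}\label{decay}
  C^{-1}\le\epsilon|t_\pm|\le C,\qquad x(t)\le Ce^{-\kappa|t|}\quad\text{on }[t_-,t_+].
\end{equation}

\smallskip\noindent\emph{Step 2: comparison with $\gamma(\xi)$.}
By \eqref{def_Y} and \eqref{decay}, $Y$ is increasing, $C^{-1}\le Y\le C$, and $|Y-y|=Y|1-e^{-\epsilon t}|\le C\epsilon|t|$. Put $N=x-X(Y,\xi)$. Then $N(0)=0$, and \eqref{full}, \eqref{def_X} and \eqref{def_Y} give
\[
  \dot N=p(x)\big(F(x)-F(X(Y,\xi))+Y-y\big),
  \qquad\text{so}\qquad
  |\dot N|\le Ce^{-\kappa|t|}\big(|N|+\epsilon|t|\big).
\]
Both $e^{-\kappa|t|}$ and $|t|e^{-\kappa|t|}$ are integrable on $\mathbb R$. Gronwall's inequality therefore yields $|N|\le C\epsilon$ on $[t_-,t_+]$, which proves \eqref{est_fast}.

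It follows that $X(Y,\xi)=O(\epsilon+e^{-\kappa|t|})$. For $t\ge t_1$, both $Y(t)$ and $y_+(\xi)$ lie in $[b,C]$, where $b$ is the forward constant of Step~1. By Lemma~\ref{lem_fast}, $X_y$ is bounded away from zero on $[b,C]\times J$. The mean value theorem now gives \eqref{est_slow} for $t\ge t_1$. For $t\le-t_1$ we argue in the same way on $[C^{-1},b]\times J$, with the backward constant $b$. For the remaining, bounded, times \eqref{est_slow} is trivial.

\smallskip\noindent\emph{Step 3: integration.}
By \eqref{est_slow} and \eqref{decay},
\begin{equation}\label{gap}
  y-F(x)=y_\pm e^{-\epsilon t}-\bar y+O(\epsilon+e^{-\kappa|t|}).
\end{equation}
The left side vanishes at $t_\pm$. Hence $y_\pm e^{-\epsilon t_\pm}=\bar y+O(\epsilon)$, which is \eqref{est_time}. The error in \eqref{gap} has integral $O(1)$ over $[t_-,t_+]$. Using the first equation of \eqref{full} and substituting $s=y_\pm e^{-\epsilon t}$, we get
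\[
  \epsilon\int_{x(t_\pm)}^{\xi}\frac{dx}{p(x)}
  =\epsilon\int_0^{t_\pm}\big(y-F(x)\big)\,dt
  =\int_{\bar y}^{y_\pm}\frac{s-\bar y}{s}\,ds+O(\epsilon).
\]
The difference of these two identities is \eqref{est_D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $J$ be as in Proposition~\ref{prop_turn}. We may shrink it freely. By (F1), the orbit through $(\xi,F(\xi))$ is periodic if and only if $x(t_-)=x(t_+)$, that is, $D(\xi,\epsilon)=0$. Its minimal period is then $t_+-t_-$. Since $\gamma(x_0)$ crosses the isocline transversally at $(x_0,F(x_0))$, every $z_1\in\gamma(x_0)$ has a neighborhood $U$ such that, for small $\epsilon$, each orbit meeting $U$ passes through $(\xi,F(\xi))$ for some $\xi\in J$.

\smallskip\noindent\emph{Nonexistence.}
If $\chi(x_0)\ne0$, shrink $J$ so that $\chi\ne0$ on $J$. By \eqref{est_D}, $D(\cdot,\epsilon)$ has no zero in $J$ for small $\epsilon$. Hence no periodic orbit meets $U$.

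\smallskip\noindent\emph{Existence and period.}
Now let $\chi(x_0)=0$ and $\lambda(x_0)\ne0$. By Lemma~\ref{lem_fast} we may assume that $\chi'\ne0$ on $J$. By \eqref{est_D}, the continuous function $D(\cdot,\epsilon)$ changes sign on $J$, and each of its zeros satisfies $\xi=x_0+O(\epsilon)$. Let $\ell_\epsilon$ be the periodic orbit given by any such zero. Since $X$ and $y_\pm$ are $C^1$, the estimates \eqref{est_fast}--\eqref{est_time} hold on $\ell_\epsilon$ with $x_0$ in place of $\xi$. From now on $X=X(\cdot,x_0)$ and $y_\pm=y_\pm(x_0)$. Assertion (i) follows from \eqref{est_time}.

\smallskip\noindent\emph{Stability and uniqueness.}
Along a solution of \eqref{full}, the divergence of the vector field is
\[
  p'(x)\big(F(x)-y\big)+cp(x)-\epsilon+p(x)F'(x)
  =\frac{d}{dt}\log\big(p(x)y\big)+p(x)F'(x).
\]
By (F2) and \eqref{def_Y}, the multiplier $\mu_\epsilon$ of $\ell_\epsilon$ therefore satisfies
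\[
  \log\mu_\epsilon=\int_{t_-}^{t_+}p(x)F'(x)\,dt
  =\frac1c\int_{Y(t_-)}^{Y(t_+)}\frac{F'(x)}{Y}\,dY
  \longrightarrow\frac{\lambda(x_0)}{c}.
\]
Here we used $x=X(Y)+O(\epsilon)$, $Y(t_\pm)=y_\pm+O(\epsilon)$ and the uniform continuity of $F'$. This proves (ii), uniformly over the zeros of $D(\cdot,\epsilon)$.

The maps $\xi\mapsto x(t_\pm)$ are transition maps between transversal arcs, so their derivatives do not vanish. Thus the return map $P\colon x(t_-)\mapsto x(t_+)$ is a $C^1$ function on an interval. At every zero of $P-\mathrm{id}$, the derivative $P'-1$ has the sign of $\lambda(x_0)$, so there is only one zero. Hence $\ell_\epsilon$ is the only periodic orbit meeting the neighborhood $U$ of $z_1=(x_0,F(x_0))$.

\smallskip\noindent\emph{Location.}
By \eqref{est_fast} and \eqref{est_slow}, on $\ell_\epsilon$ we have
\begin{align}
  (x,y)&=(X(Y),Y)+O(\epsilon+\epsilon|t|),\label{near_gamma}\\
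  (x,y)&=(0,y_\pm e^{-\epsilon t})+O(\epsilon+e^{-\kappa|t|}).\label{near_sigma}
\end{align}
The point $(X(Y),Y)$ is within $O(\epsilon)$ of $\gamma(x_0)$, because $Y$ increases from $y_-+O(\epsilon)$ to $y_++O(\epsilon)$. The point $(0,y_\pm e^{-\epsilon t})$ is within $O(\epsilon)$ of $\sigma(x_0)$, by \eqref{est_time}.

Given a neighborhood of the corners, \eqref{near_sigma} provides constants $R,\eta>0$ such that the solution is in this neighborhood for $R\le|t|\le\eta/\epsilon$. For $|t|\le R$ the error in \eqref{near_gamma} is $O(\epsilon)$, and for $|t|\ge\eta/\epsilon$ the error in \eqref{near_sigma} is $O(\epsilon)$. This is the first claim of (iii).

For the second claim, put $\theta=\kappa^{-1}\log(1/\epsilon)$, and use \eqref{near_gamma} for $|t|\le\theta$ and \eqref{near_sigma} for $|t|\ge\theta$. The errors are $O(\epsilon\theta)$. By \eqref{est_slow} and \eqref{est_time}, the comparison points cover $\gamma(x_0)$ and $\sigma(x_0)$ apart from pieces of length $O(\epsilon\theta)$. This proves (iii).

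Finally, $|\dot x|\le Mx$ on $\ell_\epsilon$ for some constant $M$. At the time $t=(2M)^{-1}\log(1/\epsilon)$ we thus have $x\ge x(0)\sqrt\epsilon$, which bounds the distance to $\sigma(x_0)$ from below. At the same time $Y=y_++o(1)$ and $Y-y=(y_++o(1))\epsilon t$. Since $X_y(y_+)\ne0$, for small $\epsilon$ we get
\[
  |x-X(y)|\ge|X(Y)-X(y)|-O(\epsilon)\ge C^{-1}\epsilon\log(1/\epsilon).
\]
As $X$ is locally Lipschitz, the distance from $(x,y)$ to its graph $\gamma(x_0)$ is at least a constant multiple of $|x-X(y)|$. This proves (iv).
\end{proof}

\section{Discussion}
\label{sec_discussion}

We have derived Hsu's criteria from one comparison: after the predator density is multiplied by $e^{\epsilon t}$, a full revolution of \eqref{full} follows a trajectory of \eqref{fast} to within $O(\epsilon)$. No derivative of the slow passage has to be controlled. Existence needs only the sign change of $\chi$ given by \eqref{chi_prime}, and stability needs only the classical divergence formula on an orbit already known to be periodic. Formula \eqref{chi_prime} also shows that the hypothesis $\chi(x_0)=0\ne\lambda(x_0)$ holds exactly when $x_0$ is a simple root of $\chi$.

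The proof uses only that $p$ is $C^1$ and satisfies \eqref{cond_p}, and that $F$ is $C^1$ on $[0,K]$ and positive on $[0,K)$. It therefore applies to growth laws other than the logistic one. It does use the linearity of the death term, which supplies the integrating factor. We make no claim to have simplified the results of \cite{AS,AY,HW,HHY} for more general systems.

\end{document}
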